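# Strichartz estimates for capillary water waves by first-order freezing of coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Strichartz estimate of de Poyferré and Nguyen for the paradifferential gravity-capillary equation, in every dimension and with the full range of exponents. On small cubes we replace the symbol by its first-order Taylor polynomial in $x$. The resulting equation is a transport equation in Fourier space and is solved exactly, so no parametrix and no symbolic calculus are needed. We also show that the exponents in the estimate are optimal.

## 1. Introduction

### The theorem

Fix $\psi\in C_c^\infty(\mathbb R^d)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $D=-i\nabla$, $S_j=\psi(2^{-j}D)$, $\Delta_0=S_0$, and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. As in [PN], the paradifferential operator with symbol $q(x,\xi)$ is
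$$
T_qu=\sum_{l\ge0}(S_{l-3}q)(x,D)\,\varrho(D)\Delta_lu. \tag{1}
$$
Here $S_{l-3}$ acts in $x$, and $\varrho$ is smooth, equal to $0$ for $|\xi|\le\frac12$ and to $1$ for $|\xi|\ge1$. We write $W^{s,\infty}$ for the usual Sobolev or Hölder space when $s\ge0$, and for the Zygmund space when $s<0$.

The gravity-capillary water wave system reduces [PN2] to
$$
(\partial_t+T_V\cdot\nabla+iT_{\gamma+\omega})u=f\qquad\text{on } I\times\mathbb R^d,\quad I=[0,T]. \tag{2}
$$
Here $V$ is a real vector field, $\eta$ is the surface elevation, and
$$
\gamma=\Big(|\xi|^2-\frac{(\nabla\eta\cdot\xi)^2}{1+|\nabla\eta|^2}\Big)^{3/4}. \tag{3}
$$
The complex symbol $\omega$ is homogeneous of degree $\frac12$ in $\xi$; its formula plays no role. Throughout,
$$
p=4\ \text{ if }d=1,\qquad p=2\ \text{ if }d\ge2,\qquad \mu_*=\frac3{5p}.
$$
Thus $\mu_*=\frac3{20}$ if $d=1$ and $\mu_*=\frac3{10}$ if $d\ge2$. With suprema over $t\in I$ and $\frac14\le|\xi|\le4$, let
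$$
\Upsilon=\|V\|_{L^pW^{1,\infty}}+\sum_{|\alpha|\le k}\Big(\sup_{t,\xi}\|\partial_\xi^\alpha\gamma\|_{W^{1,\infty}}+\sup_{t,\xi}\|\partial_\xi^\alpha\omega\|_{L^\infty}+\sup_\xi\|\partial_\xi^\alpha\gamma\|_{L^pW^{3/2,\infty}}\Big).
$$

**Theorem A** (de Poyferré–Nguyen [PN, Theorem 1.1]). *Let $\sigma\in\mathbb R$ and $0<\mu<\mu_*$. There are $k=k(d)$ and a nondecreasing function $\mathcal F$ such that, whenever $u\in L^\infty(I;H^\sigma)$ and $f\in L^p(I;H^{\sigma-9/10})$ satisfy (2),*
$$
\|u\|_{L^p(I;W^{\sigma-\frac d2+\mu,\infty})}\le\mathcal F(\Upsilon)\big(\|f\|_{L^p(I;H^{\sigma-9/10})}+\|u\|_{L^\infty(I;H^\sigma)}\big). \tag{4}
$$

As in [PN], $\mathcal F$ may depend on $T$ and on the nondegeneracy of $\nabla_\xi^2\gamma$, that is, on a bound for $\|\nabla\eta\|_{L^\infty}$. See the remark in Section 2.

Theorem A is the main theorem of [PN]. It is combined there with the nonlinear estimates of [PN2] to solve the Cauchy problem in $H^{s+1/2}\times H^s$ for $s>2+\frac d2-\mu_*$. That application uses Theorem A only through its statement, and we do not repeat it.

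### Earlier results and proofs

The first Strichartz estimates with surface tension, for $d=1$, are due to Christianson, Hur and Staffilani [CHS] and to Alazard, Burq and Zuily [ABZ1]. In general dimension there are two known methods.

* **WKB parametrix.** The proof in [PN], modelled on [ABZ2], smooths the symbols and passes to Lagrangian coordinates. It then solves an eikonal equation and a hierarchy of transport equations, and estimates the remainders.
* **Wave packet parametrix.** Nguyen [N2] used the dispersive estimate of Koch and Tataru [KT] to obtain any gain $\mu<\frac12$ for $d\ge2$, for smoother solutions. Ai [Ai] obtained the gains $\mu<\frac3{14}$ for $d=1$ and $\mu<\frac37$ for $d\ge2$. He works at essentially the coefficient regularity of Theorem A, with a smoother source term. His Theorem 4.1 has a free parameter that also covers the scales of Theorem A. This is the shortest earlier route that I know. It takes as input the FBI-transform representation of the propagator from [T2, KT, MMT].

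For $d=1$, Nguyen [N1] reached the gain $\frac14$ for the water wave system by paracomposition.

### What is new

The contribution is the proof. The only tools it takes for granted are Fourier inversion, Taylor's formula, flows of ordinary differential equations, and the standard inequalities of Gronwall, Young, Minkowski and Bernstein.

It gives a slightly stronger statement than Theorem A. Let $V$ be a real vector field. Let $\gamma$ be any real symbol and $\omega$ any complex symbol, smooth in $\xi\ne0$ and positively homogeneous of degrees $\frac32$ and $\frac12$. All three need only be measurable in $t$. Suppose that for some $M\ge1$, and for all $t$, $x$, $|\xi|=1$ and $|\alpha|\le d+4$,
$$
\|\partial_\xi^\alpha\gamma(t,\cdot,\xi)\|_{W^{1,\infty}}+\|\partial_\xi^\alpha\omega(t,\cdot,\xi)\|_{L^\infty}\le M, \tag{H1}
$$
$$
T+\int_I\big(\|\partial_\xi^\alpha\gamma(t,\cdot,\xi)\|_{W^{3/2,\infty}}+\|V(t)\|_{W^{1,\infty}}\big)\,dt\le M, \tag{H2}
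$$
$$
\nabla_\xi^2\gamma(t,x,\xi)\ge M^{-1}\,\mathrm{Id}. \tag{H3}
$$

**Theorem 1.** *Assume (H1)–(H3) and let $\sigma\in\mathbb R$. There is $C=C(d,\sigma,M)$ such that every solution of (2) satisfies, for all $j\ge0$,*
$$
2^{j(\sigma-\frac d2+\mu_*)}\|\Delta_ju\|_{L^p(I;L^\infty)}\le C(1+j)^{1/p}\big(\|f\|_{L^1(I;H^{\sigma-9/10})}+\|u\|_{L^\infty(I;H^\sigma)}\big).
$$

Section 5 shows that (4) fails for $\mu>\mu_*$, even for a flat surface. The larger gains quoted above therefore require a smoother $f$, and we do not reprove them.

### The idea

At frequency $\lambda$, Theorem A tolerates errors of relative size $\lambda^{9/10}$ in the equation. Cutting off to a cube of side $r$ produces an error $\lambda^{1/2}/r$. Replacing $\gamma$ on that cube by its first-order Taylor polynomial in $x$ produces an error $\lambda^{3/2}r^{3/2}$. For $r=\lambda^{-2/5}$,
$$
\lambda^{1/2}/r=\lambda^{3/2}r^{3/2}=\lambda^{9/10}.
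$$
So it suffices to treat symbols that are affine in $x$. For these, the Fourier transform of the equation is of first order and can be integrated exactly.

The separate ingredients are classical. Freezing coefficients comes from Schauder theory. Exact solvability for affine coefficients underlies Kelvin's modes for shear flows and the Avron–Herbst formula [AH]. Frequency-dependent time intervals were used by Bahouri and Chemin [BC]. Adapting the intervals to $L^1_t$ norms is due to Tataru [T1], and is also done in [Ai].

**Notation.** We write $A_R=\{R^{-1}\le|\xi|\le R\}$ and $N=d+3$. The spectrum of a function is the support of its Fourier transform in $x$. Implicit constants depend only on $d$, $\sigma$, $M$ and fixed cutoff functions.

## 2. Theorem 1 implies Theorem A

Take $k=d+4$. By Hölder's inequality in time, (H1) and (H2) hold with $M$ controlled by $\Upsilon$ and $T$, and the $L^1_t$ norm of $f$ is controlled by its $L^p_t$ norm.

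To check (H3), write (3) as $\gamma=q^{3/4}$, where
$$
q=G\xi\cdot\xi,\qquad G=\mathrm{Id}-\frac{\nabla\eta\otimes\nabla\eta}{1+|\nabla\eta|^2},\qquad \frac{\mathrm{Id}}{1+|\nabla\eta|^2}\le G\le\mathrm{Id}.
$$
By Cauchy–Schwarz, $G\xi\otimes G\xi\le qG$. Hence, for $|\xi|=1$,
$$
\nabla_\xi^2\gamma=\tfrac32q^{-1/4}G-\tfrac34q^{-5/4}\,G\xi\otimes G\xi\ \ge\ \tfrac34q^{-1/4}G\ \ge\ \frac{3\,\mathrm{Id}}{4(1+|\nabla\eta|^2)}. \tag{5}
$$
Finally, $\|u\|_{W^{s,\infty}}\le C_s\sum_j2^{js}\|\Delta_ju\|_{L^\infty}$ and $\sum_j(1+j)^{1/p}2^{-j(\mu_*-\mu)}<\infty$. This gives (4). $\square$

*Remark.* For $d\ge2$, $\Upsilon$ itself controls $\|\nabla\eta\|_{L^\infty}$. Indeed, for a unit vector $\xi$ parallel to $\nabla\eta$, the Hessian in (5) has the eigenvalue $\frac32(1+|\nabla\eta|^2)^{1/4}$. For $d=1$, the dependence of $\mathcal F$ on the slope is unavoidable, because a constant slope tending to infinity gives $\gamma\to0$ with $\Upsilon$ bounded. In [PN] this dependence enters through Lemma 2.2.

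## 3. Symbols that are affine in $x$

We need the usual stationary phase bound for convex phases, and recall its standard proof.

**Lemma 2.** *Let $\Phi\in C^N(A_8)$ be real, with $\nabla^2\Phi\ge M^{-1}\mathrm{Id}$ and $|\partial^\alpha\Phi|\le M$ for $2\le|\alpha|\le N$. Let $\beta$ be supported in $A_4$, with $\|\beta\|_{C^{d+1}}\le M$. Then*
$$
\Big|\int e^{i\Lambda\Phi}\beta\,d\xi\Big|\lesssim(1+|\Lambda|)^{-d/2}\qquad(\Lambda\in\mathbb R).
$$

*Proof.* We may assume $|\Lambda|\ge1$. By a fixed partition of unity, we may also assume that $\beta$ is supported inside a ball contained in $A_8$. The squared modulus of the integral is
$$
\iint e^{i\Lambda|h|\Psi_h(\xi)}\beta(\xi+h)\overline{\beta(\xi)}\,d\xi\,dh,\qquad\Psi_h(\xi)=\frac{\Phi(\xi+h)-\Phi(\xi)}{|h|}.
$$
When $\xi$ and $\xi+h$ lie in the ball,
$$
\nabla\Psi_h(\xi)=\int_0^1\nabla^2\Phi(\xi+sh)\frac h{|h|}\,ds.
$$
This vector has length at least $M^{-1}$, and its derivatives up to order $d+1$ are bounded. Integrating by parts $d+1$ times bounds the $\xi$-integral by $C(1+|\Lambda||h|)^{-d-1}$. The integral of this bound in $h$ is $O(|\Lambda|^{-d})$. $\square$

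The next proposition is the Strichartz estimate for an affine symbol at unit frequency.

**Proposition 3.** *For every $M\ge1$ there is $\varepsilon=\varepsilon(d,M)>0$ with the following property. Let $L\ge2$, let $Q=[-L,L]^d$, and let $J=[t_0,t_1]$ have length at most $L$. Let $a(t,\xi)\in\mathbb R$, $b(t,\xi)\in\mathbb R^d$ and $c(t)\in\mathbb R^d$ be measurable in $t$, with*
$$
\|a(t)\|_{C^N(\mathbb R^d)}\le M,\qquad\nabla_\xi^2a\ge M^{-1}\mathrm{Id}\ \text{ on }A_8,\qquad\|b(t)\|_{C^N(\mathbb R^d)}\le\frac\varepsilon L,\qquad\int_J|c|\,dt\le L.
$$
*Suppose that $v$ has spectrum in $A_3$, that $\hat v\in W^{1,1}(J;C^1)$, and that*
$$
\partial_tv+c\cdot\nabla v+ia(t,D)v+ib(t,D)\cdot(xv)=g.
$$
*Then*
$$
\|v\|_{L^p(J;L^\infty(Q))}\lesssim(\log L)^{1/p}\big(\|v(t_0)\|_{L^2}+\|g\|_{L^1(J;L^2)}\big).
$$

*Proof.* **The exact solution.** Since $\widehat{xv}=i\nabla_\xi\hat v$, the equation reads
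$$
\partial_t\hat v-b\cdot\nabla_\xi\hat v+i(a+c\cdot\xi)\hat v=\hat g.
$$
Let $Z_{t,s}$ be the flow of $-b$, so that $Z_{t,s}(\xi)=\xi-\int_s^tb(t',Z_{t',s}(\xi))\,dt'$. We have $\int_J\|b\|_{C^N}\le\varepsilon\le1$. Differentiating in $\xi$ and using Gronwall's inequality therefore bounds the derivatives of $Z_{t,s}$ of orders $1$ to $N$. The integral equation then gives
$$
\|Z_{t,s}-\mathrm{id}\|_{C^N}\lesssim\varepsilon\,\frac{|t-s|}L\le\varepsilon. \tag{6}
$$
In particular, the Jacobians lie in $[\frac12,2]$ if $\varepsilon$ is small. Put $Z_t=Z_{t,t_0}$ and
$$
\theta_t(\xi)=\int_{t_0}^t\big[a(s,Z_s(\xi))+c(s)\cdot Z_s(\xi)\big]\,ds,\qquad W(t,\xi)=e^{i\theta_t(\xi)}\,\hat v(t,Z_t(\xi)).
$$
Then $W(t_0)=\hat v(t_0)$ and $\partial_tW=e^{i\theta_t}\hat g(t,Z_t)$. Hence $\|\partial_tW\|_{L^2}\lesssim\|g(t)\|_{L^2}$.

Fix a real smooth function $\beta$, supported in $A_4$ and equal to $(2\pi)^{-d}$ on $A_3$. Fourier inversion and the change of variables $Z_t$ give $v(t)=E_tW(t)$, where
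$$
E_th(x)=\int e^{i(x\cdot Z_t(\xi)-\theta_t(\xi))}\beta_t(\xi)h(\xi)\,d\xi,\qquad\beta_t=(\beta\circ Z_t)\det\nabla Z_t.
$$
Therefore
$$
|v(t)|\le|E_tW(t_0)|+\int_J|E_t\,\partial_sW(s)|\,ds.
$$
By Minkowski's inequality, it suffices to prove that
$$
\|E_th\|_{L^p(J;L^\infty(Q))}\lesssim(\log L)^{1/p}\|h\|_{L^2}. \tag{7}
$$

**Dispersion.** Let $t\ne s$ and $x\in Q$. After the substitution $\zeta=Z_s(\xi)$, the kernel of $E_tE_s^*$ is
$$
K_{t,s}(x,y)=\int e^{-i(t-s)\Phi(\zeta)}\,\beta_t(Z_{t_0,s}(\zeta))\,\beta(\zeta)\,d\zeta,
$$
where
$$
(t-s)\Phi(\zeta)=y\cdot\zeta-x\cdot Z_{t,s}(\zeta)+\int_s^t\big[a(t',Z_{t',s}(\zeta))+c(t')\cdot Z_{t',s}(\zeta)\big]\,dt'.
$$
The amplitude is supported in $A_4$, and is bounded in $C^{d+1}$ by (6). Write $Z_{t',s}=\mathrm{id}+R_{t'}$. Up to a linear function of $\zeta$, the phase $\Phi$ equals
$$
\frac1{t-s}\int_s^ta\big(t',\zeta+R_{t'}(\zeta)\big)\,dt'\ +\ \frac1{t-s}\Big(\int_s^tc(t')\cdot R_{t'}(\zeta)\,dt'-x\cdot R_t(\zeta)\Big).
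$$
By (6), the first term is bounded in $C^N$, and its Hessian is within $O(\varepsilon)$ of the average of $\nabla^2_\xi a(t',\zeta)$ over $t'$ between $s$ and $t$. The second term is $O(\varepsilon)$ in $C^N$, by (6) and the bound $|x|+\int_J|c|\lesssim L$.

Fix $\varepsilon$ so small that $\nabla^2\Phi\ge(2M)^{-1}\mathrm{Id}$ on $A_8$. Lemma 2, applied with a larger constant, gives
$$
|K_{t,s}(x,y)|\lesssim(1+|t-s|)^{-d/2}.
$$

**The $TT^*$ argument.** Let $H$ be bounded and supported in $J\times Q$. By the kernel bound and Young's inequality in time,
$$
\begin{aligned}
\Big\|\int_JE_s^*H(s)\,ds\Big\|_{L^2}^2&\lesssim\iint\frac{\|H(t)\|_{L^1}\|H(s)\|_{L^1}}{(1+|t-s|)^{d/2}}\,ds\,dt\\
&\le\big\|(1+|t|)^{-d/2}\big\|_{L^{p/2}(-L,L)}\,\|H\|_{L^{p'}L^1}^2.
\end{aligned}
$$
Since $dp/4\ge1$, the first factor is $O((\log L)^{2/p})$. Duality gives (7). $\square$

## 4. Proof of Theorem 1

Normalize so that $\|f\|_{L^1H^{\sigma-9/10}}+\|u\|_{L^\infty H^\sigma}=1$, and put $\lambda=2^j$. For bounded $j$ the claim follows from Bernstein's inequality. So we assume that $\lambda$ is large in terms of $d$ and $M$. We often omit the variable $t$.

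### Step 1. Localization in frequency

Fix a real $\kappa\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ on $A_8$. For a symbol $q$ homogeneous of degree $m$, define functions $q_z(x)$ by Fourier inversion in $\xi$:
$$
\kappa(\xi)q(x,\xi)=\int q_z(x)e^{-iz\cdot\xi}\,dz.
$$
If $h$ has spectrum in $\lambda A_8$, then
$$
q(x,D)h(x)=\lambda^m\int q_z(x)\,h(x-z/\lambda)\,dz. \tag{8}
$$
Integrating by parts $d+2$ times in the Fourier integral for $q_z$, and using homogeneity, gives
$$
[q]_s:=\int(1+|z|)\|q_z\|_{W^{s,\infty}}\,dz\lesssim\sum_{|\alpha|\le d+2}\int_{|\xi|=1}\|\partial_\xi^\alpha q(\cdot,\xi)\|_{W^{s,\infty}}\,dS(\xi).
$$
Thus $[\gamma(t)]_1+[\omega(t)]_0\lesssim1$ by (H1). By (H2) and Fubini's theorem, the function
$$
n(t)=1+[\gamma(t)]_{3/2}+\|V(t)\|_{W^{1,\infty}}+\|f(t)\|_{H^{\sigma-9/10}}
$$
satisfies $\int_In\,dt\lesssim1$.

For $l\ge1$, the $l$-th term of (1) has spectrum in $\{2^{l-2}\le|\xi|\le9\cdot2^{l-2}\}$. The term $l=0$ has spectrum in $\{|\xi|\le\frac94\}$. Hence, by (8),
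$$
\Delta_jT_qu=\lambda^m\sum_{|l-j|\le2}\int\Delta_j\big[(S_{l-3}q_z)\,\Delta_lu(\cdot-z/\lambda)\big]\,dz.
$$
If we replace $S_{l-3}q_z$ by $q_z$ and move $q_z$ outside $\Delta_j$, the right side becomes $q(x,D)\Delta_ju$. To bound the cost of these two changes, note that for Lipschitz $\phi$ and $|l-j|\le2$,
$$
\|S_{l-3}\phi-\phi\|_{L^\infty}+\|[\Delta_j,\phi]\|_{L^2\to L^2}\lesssim\lambda^{-1}\|\nabla\phi\|_{L^\infty}.
$$
Both bounds follow by inserting $|\phi(x)-\phi(y)|\le\|\nabla\phi\|_{L^\infty}|x-y|$ in the convolution integrals. Since $\|\Delta_lu\|_{L^2}\lesssim\lambda^{-\sigma}$, we obtain
$$
\|\Delta_jT_qu\|_{L^2}\lesssim\lambda^{m-\sigma}[q]_0,\qquad\|\Delta_jT_qu-q(x,D)\Delta_ju\|_{L^2}\lesssim\lambda^{m-1-\sigma}[q]_1.
$$
Apply the first bound to $\omega$, and the second to $\gamma$ and to $iV\cdot\xi$. Then $w=\lambda^\sigma\Delta_ju$ satisfies
$$
\partial_tw+V\cdot\nabla w+i\gamma(t,x,D)w=F,\qquad\|w(t)\|_{L^2}\lesssim1,\qquad\|F(t)\|_{L^2}\lesssim\lambda^{9/10}n(t). \tag{9}
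$$
In particular $w\in W^{1,1}(I;L^2)$, and we take its continuous representative. It remains to prove
$$
\|w\|_{L^p(I;L^\infty)}\lesssim j^{1/p}\lambda^{\frac d2-\mu_*}. \tag{10}
$$

### Step 2. Freezing to first order

Let $r=\lambda^{-2/5}$. Fix a Schwartz function $\chi$ with spectrum in the unit ball and with $|\chi|\ge1$ on $[-1,1]^d$. For $\nu\in\mathbb Z^d$ put
$$
x_\nu=r\nu,\qquad Q_\nu=x_\nu+[-r,r]^d,\qquad\chi_\nu(x)=\chi\Big(\frac{x-x_\nu}r\Big),\qquad v_\nu=\chi_\nu w.
$$
Since $1/r\le\lambda/6$, the function $v_\nu$ has spectrum in $\lambda A_3$. Since $\chi$ is Schwartz, $\hat v_\nu\in W^{1,1}(I;C^1)$, and uniformly in $x$,
$$
\big\||x-x_\nu|^s\chi_\nu(x)\big\|_{\ell^2_\nu}\lesssim r^s\quad(s=0,1,\tfrac32),\qquad\|\nabla\chi_\nu(x)\|_{\ell^2_\nu}\lesssim r^{-1}. \tag{11}
$$

For almost every $t$ we have $[\gamma(t)]_{3/2}<\infty$, so $\gamma$ is $C^1$ in $x$. Define
$$
a_\nu(t,\xi)=\kappa(\xi)\gamma(t,x_\nu,\xi),\qquad b_\nu(t,\xi)=\kappa(\xi)\nabla_x\gamma(t,x_\nu,\xi).
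$$
These symbols are real, and by (H1) they are bounded in $C^N_\xi$. For $b_\nu$ this holds because it is a limit of difference quotients that are bounded in $C^{N+1}_\xi$. Define $g_\nu$ by
$$
\partial_tv_\nu+V(t,x_\nu)\cdot\nabla v_\nu+i\lambda^{3/2}\Big[a_\nu(t,D/\lambda)v_\nu+b_\nu(t,D/\lambda)\cdot\big((x-x_\nu)v_\nu\big)\Big]=g_\nu. \tag{12}
$$
We claim that
$$
\Big(\sum_\nu\|g_\nu(t)\|_{L^2}^2\Big)^{1/2}\lesssim\lambda^{9/10}n(t). \tag{13}
$$

Let $P_{\nu,z}(y)=\gamma_z(x_\nu)+\nabla\gamma_z(x_\nu)\cdot(y-x_\nu)$ be the Taylor polynomial of $\gamma_z$ at $x_\nu$. By the definition of $\gamma_z$, the bracket in (12) equals $\int(P_{\nu,z}v_\nu)(x-z/\lambda)\,dz$. Substituting for $\partial_tw$ from (9) and using (8), we find
$$
\begin{aligned}
g_\nu={}&\chi_\nu F+\chi_\nu\big(V(x_\nu)-V\big)\cdot\nabla w+\big(V(x_\nu)\cdot\nabla\chi_\nu\big)w\\
&+i\lambda^{3/2}\int e_{\nu,z}(x)\,w(x-z/\lambda)\,dz,
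\end{aligned}
$$
where, with $y=x-z/\lambda$,
$$
e_{\nu,z}(x)=\big(P_{\nu,z}(y)-\gamma_z(y)\big)\chi_\nu(y)+\big[(\gamma_z\chi_\nu)(y)-(\gamma_z\chi_\nu)(x)\big].
$$
Taylor's formula gives $|P_{\nu,z}(y)-\gamma_z(y)|\lesssim\|\gamma_z\|_{W^{3/2,\infty}}|y-x_\nu|^{3/2}$. By (11), the map $x\mapsto(\gamma_z(x)\chi_\nu(x))_\nu$ into $\ell^2$ is Lipschitz with constant $O(\|\gamma_z\|_{W^{1,\infty}}/r)$. Using (11) again, we get, uniformly in $x$,
$$
\|e_{\nu,z}(x)\|_{\ell^2_\nu}\lesssim\|\gamma_z\|_{W^{3/2,\infty}}\Big(r^{3/2}+\frac{|z|}{\lambda r}\Big).
$$
Now take the $L^2_x\ell^2_\nu$ norm of each term of $g_\nu$. By (9), (11), Minkowski's inequality in $z$, and $\|\nabla w\|_{L^2}\lesssim\lambda$, the left side of (13) is at most a constant times
$$
n(t)\Big(\lambda^{9/10}+\lambda r+\frac1r+\lambda^{3/2}r^{3/2}+\frac{\lambda^{1/2}}r\Big).
$$
Each of the five terms in parentheses is at most $\lambda^{9/10}$. This proves (13).

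### Step 3. Rescaling and summation

Divide $I$ into $O(\lambda^{9/10})$ intervals $J=[t_0,t_1]$ with $\int_Jn\,dt\le\lambda^{-9/10}$. Since $n\ge1$, each has length at most $\lambda^{-9/10}$. By (11), (13) and Minkowski's inequality,
$$
\sum_\nu\Big(\|v_\nu(t_0)\|_{L^2}^2+\|g_\nu\|_{L^1(J;L^2)}^2\Big)\lesssim1. \tag{14}
$$

Fix $J$ and $\nu$, and put
$$
L=\lambda r=\lambda^{3/5},\qquad v(t,x)=\lambda^{-d/2}v_\nu(\lambda^{-3/2}t,\ x_\nu+x/\lambda).
$$
The cube $Q_\nu$ becomes $[-L,L]^d$, and $J$ becomes an interval of length at most $\lambda^{3/2-9/10}=L$. Equation (12) becomes the equation of Proposition 3, with
$$
a=a_\nu,\qquad b=\lambda^{-1}b_\nu,\qquad c=\lambda^{-1/2}V(\cdot,x_\nu),
$$
all evaluated at time $\lambda^{-3/2}t$. The hypotheses of the proposition hold with a constant multiple of $M$ in place of $M$:

* $a$ is bounded in $C^N$. It is uniformly convex on $A_8$, by (H3) and homogeneity.
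* $\|b\|_{C^N}\lesssim\lambda^{-1}=\lambda^{-2/5}/L$, which is at most $\varepsilon/L$ for large $\lambda$.
* $\int|c|\,dt=\lambda\int_J|V(t,x_\nu)|\,dt\le\lambda^{1/10}\le L$.

The rescaling preserves the $L^2$ norm of the solution and the $L^1L^2$ norm of the source. So Proposition 3 gives
$$
\|v_\nu\|_{L^p(J;L^\infty(Q_\nu))}\lesssim j^{1/p}\lambda^{\frac d2-\frac3{2p}}\big(\|v_\nu(t_0)\|_{L^2}+\|g_\nu\|_{L^1(J;L^2)}\big).
$$
The cubes $Q_\nu$ cover $\mathbb R^d$, and $|w|\le|v_\nu|$ on $Q_\nu$. Since $p\ge2$, (14) yields
$$
\|w\|_{L^p(J;L^\infty)}^p\le\sum_\nu\|v_\nu\|_{L^p(J;L^\infty(Q_\nu))}^p\lesssim j\,\lambda^{\frac{dp}2-\frac32}.
$$
Summing over the $O(\lambda^{9/10})$ intervals gives $\|w\|^p_{L^p(I;L^\infty)}\lesssim j\,\lambda^{\frac{dp}2-\frac35}$, which is (10). This proves Theorem 1, and with it Theorem A. $\square$

## 5. The exponents are optimal

This section is not needed for the proof.

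**Proposition 4.** *Estimate (4) fails for every $\mu>\mu_*$, already for $\eta=0$, $V=0$ and $T=1$.*

*Proof.* Here $\gamma=|\xi|^{3/2}$ and $\omega=0$. Take a nonzero smooth $\phi\ge0$ supported in $A_2$, and $\vartheta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. For large $\lambda$, put $\tau=\lambda^{-9/10}$, $\hat h(\xi)=\lambda^{-d/2}\phi(\xi/\lambda)$, and
$$
u(t)=\sum_{l\in\mathbb Z}\vartheta(t/\tau-l)\,e^{-i(t-l\tau)|D|^{3/2}}h.
$$
The terms have disjoint supports in time, and the source $f$ in (2) comes only from differentiating $\vartheta$. Hence
$$
\|u\|_{L^\infty H^\sigma}+\|f\|_{L^\infty H^{\sigma-9/10}}\lesssim\lambda^\sigma.
$$
If $|t-l\tau|\le\frac13\lambda^{-3/2}$, then $|t-l\tau|\,|\xi|^{3/2}\le1$ on the support of $\hat h$, so $\operatorname{Re}u(t,0)\gtrsim\lambda^{d/2}$. These times form a subset of $[0,1]$ of measure $\gtrsim\lambda^{-3/2}/\tau=\lambda^{-3/5}$. Since $u$ has spectrum in $\lambda A_2$, the left side of (4) is at least a constant times $\lambda^{\sigma+\mu-\mu_*}$. Letting $\lambda\to\infty$ proves the claim. $\square$
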